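\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\SR}[2]{\mathsf{SR}_{#1}^{#2}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}

\begin{document}

\title[Van Lambalgen's Theorem for Schnorr randomness]{A short proof of Van Lambalgen's Theorem for Schnorr randomness on noncomputable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rute proved that uniform Schnorr randomness for noncomputable measures satisfies Van Lambalgen's Theorem for products, for kernels, and for measure-preserving maps. This paper gives a short proof of all three forms under the same hypotheses. We show that a point is random exactly when every computable sequence of $[0,1]$-valued functions whose means decay exponentially also decays exponentially at that point. The difficult direction of Van Lambalgen's Theorem then amounts to applying this criterion twice. No effective version of Luzin's Theorem or of the Tietze Extension Theorem is needed.
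\end{abstract}

\maketitle

\section{Introduction}

A random pair can be sampled one coordinate at a time. Van Lambalgen \cite{vL90} showed that Martin-L\"of randomness respects this principle: $(x,y)$ is random exactly when $x$ is random and $y$ is random given $x$. (See \cite{BST16} for versions with conditional measures.) For Schnorr randomness the statement is false under the usual relativization \cite{MMNRS06,Yu07}. It becomes true for the fair coin measure under the uniform relativization of Franklin and Stephan \cite{FS10}, by work of Miyabe \cite{Miy11} and of Miyabe and Rute \cite{MR13}.

Rute \cite{Rut18} defined uniform Schnorr randomness for arbitrary finite measures on computable metric spaces, and proved Van Lambalgen's Theorem in that setting for products, kernels, and maps \cite[Thms.~7.3, 8.2, 9.4]{Rut18}. The last of these is the result featured in his introduction. It concerns a map $T\colon(\X,\mu)\to(\Y,\nu)$, with $\nu$ the image of $\mu$, such that $T$ and its conditional probabilities are uniformly computable from $\mu$ and an oracle $a$. It asserts that these two conditions are equivalent:
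\begin{enumerate}
\item $x$ is $\mu$-random given $a$, and $y=T(x)$.
\item $y$ is $\nu$-random given $(a,\mu)$, and $x$ is $\mu(\cdot\mid T=y)$-random given $(a,\mu,y)$.
\end{enumerate}
Our goal is a simpler proof of this theorem and its two companions, starting from the definitions.

\subsection{Where the difficulty lies}

A uniform Schnorr test must have a computable integral at \emph{every} value of its parameters. The sections $t(x,\cdot)$ of a test on a product need not have this property, so they have to be repaired. In \cite{MR13} and \cite{Rut18} the repair uses an effective Luzin theorem. One finds a computable minorant of $x\mapsto\int t(x,y)\,dy$ that touches it at the given random point, and cuts off each section when its integral reaches the minorant. In \cite{Rut18} one must also extend tests from closed sets of parameters. That step approximates a test along a real parameter, inverts the integral of the approximation, applies the computable Tietze theorem, and renormalizes. The passage from kernels to maps then uses results on supports and isomorphisms.

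We replace all of this by one criterion, Theorem~\ref{thm:criterion}. It says that $x$ is $\mu$-random if and only if
\begin{equation}\label{eq:idea}
\int f_n\,d\mu\ \text{ decays exponentially}\quad\Longrightarrow\quad f_n(x)\ \text{ decays exponentially}
\end{equation}
for every sequence of $[0,1]$-valued functions computable uniformly in the parameters. The hypothesis in \eqref{eq:idea} concerns only the actual measure and oracle. Sections and averages of such sequences are again such sequences, so the difficult direction needs no repair. Decay simply passes from $\iint f_n$ to $\int f_n(x,\cdot)$ to $f_n(x,y)$.

\subsection{Relation to earlier work}

For a single computable measure, \eqref{eq:idea} is a variant of the known Borel--Cantelli characterizations of Schnorr randomness: the total Solovay tests of Downey and Griffiths \cite{DG04} and the strong Borel--Cantelli tests of G\'acs, Hoyrup, and Rojas \cite{GHR09}. Splitting a test into blocks with geometrically small integrals is the first step of the key lemma of \cite{MR13}. The rescaling in our Lemma~\ref{lem:trim} appears in a test of Hoyrup's for generic measures, reported in \cite[\S11.3]{Rut18}. Integrating out a coordinate is the standard idea behind Van Lambalgen's Theorem. What is new here, as far as we know, is the criterion in its parametrized form, with decay assumed at one parameter only, and the resulting proofs.

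\subsection{Outline}

Section~\ref{sec:background} fixes the background, and Section~\ref{sec:criterion} proves the criterion. Section~\ref{sec:kernels} treats kernels and products, and Section~\ref{sec:maps} treats maps. Section~\ref{sec:names}, which the main theorem does not use, shortens the proof of Rute's characterization by Cauchy names. Section~\ref{sec:closing} comments on the hypotheses.

\section{Computable analysis and computable measure theory}\label{sec:background}

Everything in this section is standard; see \cite{Gac05,HR09}. We include the short proofs of the two lemmas that we use.

\subsection{Computable analysis}

The letters $\A,\PP,\X,\Y$ denote computable metric spaces, always complete. If $(b_j)$ lists the basic points of a space, a \emph{Cauchy name} is an $h\in\N^\N$ with $d(b_{h(i)},b_{h(j)})\le2^{-i}$ whenever $j\ge i$. It names the point $\lim_i b_{h(i)}$. A function on a subset $K$ is \emph{computable} if one algorithm turns each name of a point of $K$ into a name of its image.

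An \emph{effectively open} set is the union of a computable sequence of balls, possibly empty, with basic centers and rational radii. Its complement is \emph{effectively closed}. If $f\colon K\to\R$ is computable and $q$ is rational, then $\{f<q\}$ and $\{f>q\}$ are intersections of $K$ with effectively open sets, uniformly in $f$ and $q$. So if $K$ is effectively closed, then $\{f\ge q\}$ and $\{f\le q\}$ are effectively closed in the ambient space.

A function $t\colon K\to[0,\infty]$ is \emph{lower semicomputable} if $t=\sup_kv_k$ for uniformly computable $v_k\colon K\to\R$. Taking successive differences of the functions $\min\{k,\max\{0,v_0,\dots,v_k\}\}$, we can write
\begin{equation}\label{eq:series}
t=\sum_{k\ge0}g_k,\qquad 0\le g_k\le k+1,\qquad g_k\text{ uniformly computable}.
\end{equation}

\begin{lem}[Urysohn]\label{lem:urysohn}
From disjoint effectively closed sets $C,D\subseteq\X$ one can effectively find a computable $u\colon\X\to[0,1]$ that equals $1$ on $C$ and $0$ on $D$.
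\end{lem}

\begin{proof}
If $\X\smallsetminus C=\bigcup_iB(z_i,q_i)$, put
\[
e_C(x)=\sum_i2^{-i}\min\{1,\max\{0,q_i-d(x,z_i)\}\}.
\]
This function is computable and its zero set is $C$. Take $u=e_D/(e_C+e_D)$.
\end{proof}

\subsection{Computable measure theory}

Let $\M(\X)$ be the computable metric space of finite Borel measures on $\X$, with the weak topology and a complete metric such as Prokhorov's. The probability measures form an effectively closed subspace $\M_1(\X)$.

A \emph{bump} is a function that is $1$ on a rational ball about a basic point, is $0$ outside a larger concentric rational ball, and is linear in the distance in between. The \emph{basic functions} are generated from the bumps and the constant $1$ by maxima, minima, and rational linear combinations. The computable structure of $\M(\X)$ is characterized by the following property: a map $p\mapsto\mu_p$ is computable exactly when $\int f\,d\mu_p$ is computable from $p$ and the basic function $f$. By a \emph{computable family} $(\mu_p)_{p\in K}$ we mean such a map whose domain $K\subseteq\PP$ is effectively closed.

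We write parameters as superscripts, so that $f^p(x)=f(p,x)$.

\begin{lem}\label{lem:integration}
If $(\mu_p)_{p\in K}$ is a computable family and $f\colon K\times\X\to\R$ is computable and bounded, then $p\mapsto\int f^p\,d\mu_p$ is computable, uniformly in $f$ and a bound for $|f|$.
\end{lem}

\begin{proof}
We may assume $0\le f\le1$. From a name of $p$, enumerate each set $\{f^p>q\}$, for $q>0$ rational, as a union of balls. This yields a list of nonnegative rational multiples of bumps whose supremum is $f^p$. Their finite maxima are basic functions, so by monotone convergence we can approximate $\int f^p\,d\mu_p$ from below. The same holds for $1-f^p$, and the two integrals add up to the computable quantity $\mu_p(\X)$.
\end{proof}

Applying the lemma to basic functions shows that marginals of computable families, and more generally their images under computable maps $T\colon K\times\X\to\Y$, are computable families.

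\section{A characterization of Schnorr randomness by exponential decay}\label{sec:criterion}

A \emph{test} for a computable family $(\mu_p)_{p\in K}$ on $\X$ is a lower semicomputable $t\colon K\times\X\to[0,\infty]$ such that $p\mapsto\int t^p\,d\mu_p$ is a computable real-valued function on $K$. Randomness is defined using the family of all measures.

\begin{defn}[{Rute \cite[Def.~4.1]{Rut18}}]\label{def:SR}
A \emph{uniform Schnorr integral test} is a test for the family $(a,\mu)\mapsto\mu$ with domain $\A\times\M(\X)$. We write $x\in\SR{\mu}{a}$ if $t(a,\mu,x)<\infty$ for each such test $t$.
\end{defn}

Several oracles in a superscript stand for their tuple, and an empty superscript means that $\A$ is a single point. Here are the objects that we use in place of tests.

\begin{defn}
A \emph{probe} on $K\times\X$ is a uniformly computable sequence of functions $f_n\colon K\times\X\to[0,1]$. A sequence of reals $\alpha_n\ge0$ \emph{decays} if, for some rational $c\in(0,1)$, we have $\alpha_n\le c^n$ for all large $n$.
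\end{defn}

Equivalently, $\alpha_n=O(c^n)$ for some $c<1$. Notice that the definition of a probe does not mention any measure.

\begin{thm}\label{thm:criterion}
Let $(\mu_p)_{p\in K}$ be a computable family of finite measures on $\X$. For $p_0\in K$ and $x_0\in\X$, the following are equivalent.
\begin{enumerate}
\item $x_0\in\SR{\mu_{p_0}}{p_0}$.
\item For every probe $(f_n)$ on $K\times\X$, if $\int f_n^{p_0}\,d\mu_{p_0}$ decays, then $f_n^{p_0}(x_0)$ decays.
\item $t^{p_0}(x_0)<\infty$ for every test $t$ for $(\mu_p)_{p\in K}$.
\end{enumerate}
\end{thm}

To turn a probe into a test, we force its means to be small at all parameters and then add it up. To turn a test into a probe, we split the series \eqref{eq:series} into blocks with small integrals. The endpoints of the blocks would have to jump as $p$ varies, so we use overlapping blocks with continuous weights. The first conversion relies on this observation.

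\begin{lem}[Trimming]\label{lem:trim}
Let $(\mu_p)_{p\in K}$ be a computable family, $(f_n)$ a probe on $K\times\X$, and $c\in(0,1)$ rational. Put $m_n(p)=\int f_n^p\,d\mu_p$. There is a probe $(\hat f_n)$ such that, for all $n$ and $p$,
\[
\int\hat f_n^p\,d\mu_p=\min\{c^n,m_n(p)\},\qquad\text{and}\qquad \hat f_n^p=f_n^p\ \text{ whenever }m_n(p)\le c^n.
\]
\end{lem}

\begin{proof}
Take $\hat f_n^p=c^nf_n^p/\max\{c^n,m_n(p)\}$. It is computable by Lemma~\ref{lem:integration}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(1)$\Rightarrow$(2). Choose a rational $c\in(0,1)$ with $\int f_n^{p_0}\,d\mu_{p_0}\le c^{2n}$ for large $n$. The subsets $\{f_n\ge2c^n\}$ and $\{f_n\le c^n\}$ of $K\times\X$ are disjoint and effectively closed in $\PP\times\X$, uniformly in $n$. Lemma~\ref{lem:urysohn} gives a probe $(u_n)$ on all of $\PP\times\X$ with $u_n=1$ on the first set and $u_n=0$ on the second. On $K\times\X$ we have $u_n\le c^{-n}f_n$, so
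\begin{equation}\label{eq:markov}
\int u_n^{p_0}\,d\mu_{p_0}\le c^n\qquad\text{for large }n.
\end{equation}
Regard $u_n$ as a function of $(p,\mu,x)$, and trim it for the family $(p,\mu)\mapsto\mu$ on $\PP\times\M(\X)$. The integral of $\hat u_n$ is uniformly computable and at most $c^n$, so $\sum_n\hat u_n$ is a uniform Schnorr integral test. By (1), this series converges at $(p_0,\mu_{p_0},x_0)$. By \eqref{eq:markov}, its $n$th term there is $u_n^{p_0}(x_0)$ for large $n$. Hence for large $n$ we have $u_n^{p_0}(x_0)<1$, and therefore $f_n^{p_0}(x_0)<2c^n$.

(2)$\Rightarrow$(3). Write $t=\sum_kg_k$ as in \eqref{eq:series}, and let
\[
r_k(p)=2^{-k}+\sum_{j\ge k}\int g_j^p\,d\mu_p=2^{-k}+\int t^p\,d\mu_p-\sum_{j<k}\int g_j^p\,d\mu_p.
\]
These numbers are positive, computable from $k$ and $p$, and decrease to $0$ as $k\to\infty$. Fix a computable $\varphi\colon\R\to[0,1]$ that is $1$ on $[1,2]$ and $0$ outside $(1/2,4)$. The $n$th block is
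\[
s_n^p(x)=\sum_k\varphi\bigl(2^nr_k(p)\bigr)\,g_k^p(x).
\]
It is finite and computable, uniformly in $n$. Indeed, we can search for an $m$ with $r_m(p)<2^{-n-1}$, and then all terms with $k\ge m$ vanish. If $\ell$ is least with $r_\ell(p)<2^{2-n}$, then the terms with $k<\ell$ also vanish, and so
\[
\int s_n^p\,d\mu_p\le r_\ell(p)<2^{2-n}.
\]
Applying (2) to the probe $\min\{1,s_n\}$ shows that $s_n^{p_0}(x_0)$ decays. Now choose $k_0$ with $r_{k_0}(p_0)\le2$. For each $k\ge k_0$ there is an $n\ge0$ with $2^nr_k(p_0)\in[1,2]$. Therefore
\[
t^{p_0}(x_0)\le\sum_{k<k_0}g_k^{p_0}(x_0)+\sum_ns_n^{p_0}(x_0)<\infty.
\]

(3)$\Rightarrow$(1). If $t$ is a uniform Schnorr integral test with oracle space $\PP$, then $(p,x)\mapsto t(p,\mu_p,x)$ is a test for $(\mu_p)_{p\in K}$.
\end{proof}

Rute's theorem on restricted tests, and its consequence for oracles \cite[Thm.~5.3, Prop.~6.6]{Rut18}, follow at once. As in that paper, $a$ \emph{uniformly computes} $b$ if $b=F(a)$ for some computable $F$ with effectively closed domain.

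\begin{cor}\label{cor:oracles}
Let $a_0\in\A$ and $\mu_0\in\M(\X)$.
\begin{enumerate}
\item Let $K\subseteq\A\times\M(\X)$ be effectively closed and contain $(a_0,\mu_0)$. Then $x\in\SR{\mu_0}{a_0}$ if and only if $t(a_0,\mu_0,x)<\infty$ for every test $t$ for the family $(a,\mu)\mapsto\mu$ on $K$.
\item If $(a_0,\mu_0)$ uniformly computes $b$, then $\SR{\mu_0}{a_0}\subseteq\SR{\mu_0}{b}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Definition~\ref{def:SR} gives $\SR{\mu_0}{a_0}=\SR{\mu_0}{a_0,\mu_0}$, since a test can ignore a second copy of the measure, and a test that uses two copies can be evaluated with both equal. Now use the equivalence of (1) and (3) in Theorem~\ref{thm:criterion}.

(2) Let $b=F(a_0,\mu_0)$, where $F$ is computable with effectively closed domain $K$. Given a uniform Schnorr integral test $t$, apply part (1) to $t(F(a,\mu),\mu,x)$.
\end{proof}

In particular, we may add or delete an oracle that is uniformly computed by the measure together with the other oracles.

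\section{Schnorr randomness for kernels and product measures}\label{sec:kernels}

Let $(\mu_p)_{p\in K}$ and $(\kappa_{p,x})_{(p,x)\in K\times\X}$ be computable families of probability measures on $\X$ and $\Y$, respectively. Their joint measure $\rho_p=\mu_p*\kappa_p$ on $\X\times\Y$ is determined by
\begin{equation}\label{eq:joint}
\int f\,d\rho_p=\int_\X\left(\int_\Y f(x,y)\,d\kappa_{p,x}(y)\right)d\mu_p(x).
\end{equation}
Two applications of Lemma~\ref{lem:integration} show that $(\rho_p)_{p\in K}$ is a computable family.

\begin{thm}\label{thm:kernel}
For all $p_0\in K$, $x_0\in\X$, and $y_0\in\Y$,
\[
(x_0,y_0)\in\SR{\rho_{p_0}}{p_0}\quad\text{iff}\quad x_0\in\SR{\mu_{p_0}}{p_0}\ \text{ and }\ y_0\in\SR{\kappa_{p_0,x_0}}{p_0,x_0}.
\]
\end{thm}

We read all three randomness statements through Theorem~\ref{thm:criterion}(2). The families $\rho$ and $\kappa$ have the same probes, namely those on $K\times\X\times\Y$. For such a probe $(f_n)$, Lemma~\ref{lem:integration} shows that
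\[
F_n^p(x)=\int f_n^p(x,y)\,d\kappa_{p,x}(y)
\]
is a probe on $K\times\X$. By \eqref{eq:joint}, $\int F_n^p\,d\mu_p=\int f_n^p\,d\rho_p$.

\begin{proof}[Proof of $\Leftarrow$]
Suppose $\int f_n^{p_0}\,d\rho_{p_0}=\int F_n^{p_0}\,d\mu_{p_0}$ decays. Since $x_0$ is random, $F_n^{p_0}(x_0)$ decays. Since $y_0$ is random, $f_n^{p_0}(x_0,y_0)$ decays.
\end{proof}

\begin{proof}[Proof of $\Rightarrow$]
The probes that do not depend on $y$ show that $x_0$ is random. For $y_0$, suppose $F_n^{p_0}(x_0)\le c^n$ for large $n$, where $c\in(0,1)$ is rational. Trim $(f_n)$ for the family $\kappa$. The mean of $\hat f_n^{p_0}(x,\cdot)$ under $\kappa_{p_0,x}$ is at most $c^n$ for every $x$, so $\int\hat f_n^{p_0}\,d\rho_{p_0}\le c^n$. Since the pair is random, $\hat f_n^{p_0}(x_0,y_0)$ decays. For large $n$ it equals $f_n^{p_0}(x_0,y_0)$.
\end{proof}

Deleting redundant oracles gives the statements in their original form.

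\begin{cor}[{Rute \cite[Thms.~8.2 and 7.3]{Rut18}}]
\leavevmode
\begin{enumerate}
\item Let $K\subseteq\A\times\M_1(\X)$ be effectively closed, and let $(a,\mu,x)\mapsto\kappa_\mu^a(\cdot\mid x)$ be a computable map $K\times\X\to\M_1(\Y)$. For $(a,\mu)\in K$,
\[
(x,y)\in\SR{\mu*\kappa_\mu^a}{a}\quad\text{iff}\quad x\in\SR{\mu}{a}\ \text{ and }\ y\in\SR{\kappa_\mu^a(\cdot\mid x)}{a,\mu,x}.
\]
\item For $\mu\in\M_1(\X)$ and $\nu\in\M_1(\Y)$,
\[
(x,y)\in\SR{\mu\otimes\nu}{}\quad\text{iff}\quad x\in\SR{\mu}{\nu}\ \text{ and }\ y\in\SR{\nu}{\mu,x}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:kernel} with $p=(a,\mu)$ for (1), and with $p=(\mu,\nu)$ and $\kappa_{p,x}=\nu$ for (2). In both cases $\mu_p=\mu$. Each extra oracle is either the measure in the subscript or one of its marginals, so Corollary~\ref{cor:oracles} removes it.
\end{proof}

\section{Schnorr randomness along measure-preserving maps}\label{sec:maps}

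Let $T\colon\X\to\Y$ be measurable, and let $\mu_T$ be the image of $\mu\in\M_1(\X)$ under $T$. A kernel $y\mapsto\mu(\cdot\mid T=y)$ is a \emph{conditional probability} for $T$ if
\[
\int_B\mu(A\mid T=y)\,d\mu_T(y)=\mu(A\cap T^{-1}B)
\]
for all Borel $A\subseteq\X$ and $B\subseteq\Y$. Since rectangles determine a measure, this says that the joint measure of $\mu_T$ and the kernel is the image of $\mu$ under $x\mapsto(T(x),x)$. We can now prove the main theorem.

\begin{thm}[{Rute \cite[Thm.~9.4]{Rut18}}]\label{thm:maps}
Let $K\subseteq\A\times\M_1(\X)$ be effectively closed, and let $(a,\mu,x)\mapsto T_\mu^a(x)$ be a computable map $K\times\X\to\Y$. Suppose that conditional probabilities $\mu(\cdot\mid T_\mu^a=y)$ are given by a computable map $K\times\Y\to\M_1(\X)$. For $(a,\mu)\in K$, $x_0\in\X$, and $y_0\in\Y$, the following are equivalent.
\begin{enumerate}
\item $x_0\in\SR{\mu}{a}$ and $y_0=T_\mu^a(x_0)$.
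\item $y_0\in\SR{\mu_{T_\mu^a}}{a,\mu}$ and $x_0\in\SR{\mu(\cdot\mid T_\mu^a=y_0)}{a,\mu,y_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $p=(a,\mu)$ and $T^p=T_\mu^a$, and recall that $\SR{\mu}{a}=\SR{\mu}{p}$. By Theorem~\ref{thm:kernel}, condition (2) says that $(y_0,x_0)$ is random, given $p$, for the image of $\mu$ under $x\mapsto(T^p(x),x)$. By Theorem~\ref{thm:criterion}, this means that every probe $(f_n)$ on $K\times\Y\times\X$ satisfies
\begin{equation}\label{eq:graph}
\int f_n^p(T^p(x),x)\,d\mu(x)\ \text{ decays}\quad\Longrightarrow\quad f_n^p(y_0,x_0)\ \text{ decays}.
\end{equation}

If (1) holds, then \eqref{eq:graph} is the criterion for $x_0$ applied to the probe $(q,x)\mapsto f_n^q(T^q(x),x)$.

Conversely, assume \eqref{eq:graph}. The probes that do not depend on $y$ show that $x_0\in\SR{\mu}{p}$. For the probe $f_n^q(y,x)=\min\{1,d(y,T^q(x))\}$ the integrals in \eqref{eq:graph} are zero. So the constant sequence $\min\{1,d(y_0,T^p(x_0))\}$ decays, and $y_0=T^p(x_0)$.
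\end{proof}

\section{Randomness relative to a Cauchy name}\label{sec:names}

Rute's principal application of Van Lambalgen's Theorem is a Schnorr analogue of a theorem of Day and Miller \cite{DM13}. His idea is to choose a name at random. We keep that idea and his distribution on names, and observe that Tonelli's Theorem is enough to finish.

\begin{thm}[{Rute \cite[Thm.~10.2]{Rut18}}]
For $a_0\in\A$, $\mu_0\in\M(\X)$, and $x_0\in\X$, the following are equivalent.
\begin{enumerate}
\item $x_0\in\SR{\mu_0}{h}$ for some Cauchy name $h$ of $(a_0,\mu_0)$.
\item $x_0\in\SR{\mu_0}{h}$ for some $h\in\N^\N$ that uniformly computes $(a_0,\mu_0)$.
\item $x_0\in\SR{\mu_0}{a_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
The Cauchy names form an effectively closed set on which the limit is computable, so (1) implies (2). Corollary~\ref{cor:oracles} shows that (2) implies (3).

Assume (3), and let $(b_j)$ list the basic points of $\A\times\M(\X)$. For $p=(a,\mu)$, let $\xi_p$ be the law of an $h\in\N^\N$ with independent coordinates, where $h(i)=j$ with probability proportional to
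\[
2^{-j}\max\{0,\,2^{-i-1}-d(p,b_j)\}.
\]
The sum of these weights over $j$ is positive and computable from $i$ and $p$, so the masses of cylinders are computable. Hence $(\xi_p)$ is a computable family: a basic function is bounded and Lipschitz with known constants, and can be integrated using finitely many long disjoint cylinders of nearly full mass. Also, $\xi_p$-almost every $h$ is a Cauchy name of $p$.

Let $t(h,\mu,x)$ be a uniform Schnorr integral test with integral $I(h,\mu)$. After dividing $t$ by $1+I$, we may assume $I\le1$. Put
\[
\bar t(a,\mu,x)=\int t(h,\mu,x)\,d\xi_{(a,\mu)}(h).
\]
This function is lower semicomputable, by \eqref{eq:series} and Lemma~\ref{lem:integration}. By Tonelli's Theorem its $\mu$-integral is $\int I(h,\mu)\,d\xi_{(a,\mu)}(h)$, which is computable by the same lemma. So (3) gives $\bar t(a_0,\mu_0,x_0)<\infty$, and thus $t(h,\mu_0,x_0)<\infty$ for $\xi_{(a_0,\mu_0)}$-almost every $h$. There are only countably many tests, so almost every $h$ witnesses (1).
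\end{proof}

\section{Closing comments}\label{sec:closing}

We end with two comments on the hypotheses.
\begin{itemize}
\item The proof of Theorem~\ref{thm:criterion} uses the effective closedness of $K$ only to apply Lemma~\ref{lem:urysohn}. The assumption cannot be dropped. If $K$ is an arbitrary singleton $\{y\}$ and the measure is the fair coin measure, then condition (3) expresses Schnorr randomness relative to $y$ in the usual nonuniform sense. For that notion Van Lambalgen's Theorem fails \cite{MMNRS06,Yu07}.
\item The kernel must be computable, and hence continuous, for our argument that the average of a probe is a probe. We do not address the extension to measurable kernels and maps proposed in \cite[\S12]{Rut18}.
\end{itemize}

\end{document}
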